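\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{THM}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\Proj}{\mathbb P}
\newcommand{\Ol}{\mathcal O}
\newcommand{\Co}{\mathcal C}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Newt}{Newt}

\title[The exact range of Jouanolou's theorem]
{The Exact Range of Jouanolou's Theorem on Weighted Projective Planes
and Toric Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all weights and degrees for which a generic holomorphic
foliation on a weighted projective plane has no algebraic solutions. In
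these degrees the property holds on a dense open set. We also solve the
same problem for every divisor class on every complete toric surface.
\end{abstract}

\maketitle

\section{Introduction}

Jouanolou \cite{Jou} proved that a very general foliation of degree at
least $2$ on $\Proj^2$ leaves no algebraic curve invariant. Lins Neto
\cite{LN} showed that this holds on a dense open set of foliations.
Coutinho and Pereira \cite{CP} extended Jouanolou's theorem to smooth
projective varieties, for sufficiently ample cotangent bundle. On the
weighted projective plane $\Proj(l_0,l_1,l_2)$, with pairwise coprime
$l_0\le l_1\le l_2$, Lizarbe \cite[Theorem 1]{Liz} proved it for normal
degree
\[
d\ge l_0l_1l_2+l_0l_1+2l_2 .
\]
He also found the exact range on $\Proj(1,1,k)$ and on Hirzebruch
surfaces \cite[Theorems 2 and 3]{Liz}. A recent criterion for foliations
with a single singular point is given in \cite{LPR}.

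Our main theorem gives the exact range for all weights. We write
$\N=\{0,1,2,\dots\}$.

\begin{THM}\label{T:weighted}
Let $1\le l_0\le l_1\le l_2$ be pairwise coprime. Suppose that
\begin{enumerate}
\item[(i)] for each pair $i<j$ there are integers $p,q\ge1$ with
$d=pl_i+ql_j$;
\item[(ii)] if $l_0l_1$ divides $d-l_2$, then $d-2l_2$ is a nonzero
element of $\N l_0+\N l_1$;
\item[(iii)] $(l_0,l_1,l_2;d)\ne(1,1,1;3)$.
\end{enumerate}
Then a generic foliation of normal degree $d$ on $\Proj(l_0,l_1,l_2)$ has
no invariant algebraic curve. If one of the three conditions fails, then
every foliation of normal degree $d$ has one.
\end{THM}

In particular the optimal bound is quadratic in the weights, and does not
involve $l_0$.

\begin{THM}\label{T:bound}
With the same weights, put $d_0=\max\{l_1l_2,\,2l_2,\,3\}$. For every
$d>d_0$, a generic foliation of normal degree $d$ on
$\Proj(l_0,l_1,l_2)$ has no invariant algebraic curve. Foliations of
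normal degree $d_0$ exist, and each of them has one.
\end{THM}

For instance, on $\Proj(3,5,7)$ the bound of \cite{Liz} is $d\ge134$. The
exact range consists of all $d\ge36$ together with
$d=17,19,22,24,26,27,29,31,32,33,34$.

We use the word \emph{generic} in a stronger sense than \cite{Liz}. It
means that the property holds outside a countable union of proper closed
algebraic subsets, \emph{and} that it holds on a set of full measure which
is open in the Euclidean topology. We make no claim about Zariski
openness.

Both theorems come from a statement about toric surfaces. Let $S$ be a
complete normal toric surface with character lattice $M\simeq\Z^2$. Let
$n_1,\dots,n_r\in M^\vee$ be the primitive generators of its rays, in
cyclic order, and let $D_1,\dots,D_r$ be the boundary curves. Every Weil
divisor class contains a divisor $N=\sum a_iD_i$, and we set
\[
h_i(m)=\langle n_i,m\rangle+a_i,\qquad
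\Delta=\{m\in M_\R : h_i(m)\ge0\text{ for all }i\}.
\]

\begin{THM}\label{T:toric}
Suppose that
\begin{enumerate}
\item[(a)] for each $i$ there is $m\in M$ with $h_i(m)=0$ and $h_j(m)>0$
for all $j\ne i$;
\item[(b)] there is no line $\ell$ such that every lattice point of
$\Delta$, other than a vertex, lies on $\ell$ or on an edge of $\Delta$
parallel to $\ell$;
\item[(c)] no affine isomorphism $M\simeq\Z^2$ takes $\Delta$ to one of
the triangles
\[
\Delta_0=\conv\{(0,0),(3,0),(0,3)\},\quad
\Delta_1=\{2x+y\ge0,\ x-y\le1,\ x+2y\le2\}.
\]
\end{enumerate}
Then a generic foliation on $S$ with normal sheaf $\Ol_S(N)$ has no
invariant algebraic curve. If one of the three conditions fails, then
every foliation with this normal sheaf has one.
\end{THM}

Condition (a) keeps the boundary curves from being invariant, and (b)
excludes Riccati foliations. The triangle $\Delta_0$ gives the foliations
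of degree one on $\Proj^2$, and $\Delta_1$ gives Brunella's very special
foliation \cite{Bru} on $\Proj^2/\mu_3$.

The proof in \cite{Liz} rests on special examples, whose degrees produce
the bound. We study instead the cofactor of an invariant curve as a
function of the foliation. Several tools are borrowed. Darboux polynomials
of vector fields with indeterminate coefficients are studied in
\cite{MMN}. The relation between cofactors and eigenvalues goes back to
Lagutinskii and Levelt, see \cite{MNS}. Newton polygons are used to bound
cofactors in \cite{Che}, and to describe foliations on toric surfaces in
\cite{Mol}. The case with only three monomials
(Proposition~\ref{P:triangle}) is essentially contained in the work of
Moulin Ollagnier and Nowicki \cite{MO,MN}; we give a short direct proof.

\subsection{Organization of the paper}
Section~\ref{S:fol} describes foliations on toric surfaces and their
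invariant curves. Section~\ref{S:with} treats the classes in which an
invariant curve always exists. Section~\ref{S:without} proves
Theorem~\ref{T:toric}, and Section~\ref{S:weighted} deduces
Theorems~\ref{T:weighted} and~\ref{T:bound}.

\section{Holomorphic foliations on toric surfaces}\label{S:fol}

\subsection{The space of foliations}
As in \cite{Liz}, a \emph{foliation with normal sheaf $\Ol_S(N)$} is a
nonzero element, up to scalars, of $V=H^0(S,\Omega^{[1]}_S(N))$, where the
twist is reflexive. An irreducible curve is \emph{invariant} if the twisted
form pulls back to zero at its general point. On a weighted projective
plane, normal degree $d$ means $\Ol_S(N)=\Ol(d)$.

Let $\T\subset S$ be the torus, with characters $\chi^m$. For
$v\in M^\vee_\C$ let $\partial_v$ be the vector field with
$\partial_v\chi^m=\langle v,m\rangle\chi^m$. Fix a nonzero invariant
$2$-form $\Omega$ on $\T$. A regular $1$-form on $\T$ is uniquely written
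as
\[
\omega=i_X\Omega,\qquad X=\sum_m\chi^m\partial_{v_m}.
\]
Take monomial coordinates $(y,z)$ at the general point of $D_i=\{z=0\}$.
The term of index $m$ of $z^{a_i}\omega$ has the form
$y^kz^{h_i(m)}(\alpha\,dy/y+\beta\,dz/z)$, and $\beta=0$ exactly when
$v_m\in\C n_i$. Identifying $\omega$ with $X$, we obtain
\begin{equation}\label{E:V}
V=\Big\{\sum_{m\in\Delta\cap M}\chi^m\partial_{v_m}: v_m\in V_m\Big\},
\qquad V_m=\bigcap_{i:\,h_i(m)=0}\C n_i ,
\end{equation}
where an empty intersection is $M^\vee_\C$. Moreover, $D_i$ is invariant
if and only if $v_m=0$ for all $m$ with $h_i(m)=0$.

For the rest of this section assume (a). Then $\Delta$ is a polygon with
$r$ edges $E_i=\Delta\cap\{h_i=0\}$. Let $A^\circ$ be the set of interior
lattice points of $\Delta$, and let $A_i\neq\emptyset$ be the set of
lattice points in the relative interior of $E_i$. Put
\[
A=A^\circ\cup A_1\cup\dots\cup A_r,\qquad P=\conv A .
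\]
The polygon $P$ has dimension two, since a line meets the relative
interiors of at most two edges. It contains no vertex of $\Delta$, so
$P\cap M=A$. The space $V_m$ has dimension $2$ on $A^\circ$, dimension $1$
on the $A_i$, and is zero at the vertices. Thus
\begin{equation}\label{E:X}
X=\sum_{m\in A^\circ}\chi^m\partial_{v_m}+\sum_{i=1}^rf_i\,\partial_{n_i},
\end{equation}
where $f_i$ is any Laurent polynomial supported in $A_i$. The curve $D_i$
is invariant if and only if $f_i=0$.

Since $S$ is complete, there is a \emph{positive relation}
$\sum c_in_i=0$ with all $c_i>0$. We write $\vol$ for twice the area, so
that a unimodular triangle has volume $1$.

\subsection{Invariant algebraic curves}
A nonzero $F\in\C[M]$ is a \emph{Darboux polynomial} of $X$, with
\emph{cofactor} $K\in\C[M]$, if $X(F)=KF$. Its factors are again Darboux
polynomials. The invariant curves that meet $\T$ are given by the
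irreducible Darboux polynomials; these are not monomials. Let $\Newt F$ be
the Newton polygon, and define $b(F)\in\Z^r$ by
$b_i(F)=-\min_{\Newt F}n_i$.

\begin{lemma}\label{L:cofactor}
Let $X\in V$, let $F$ be a Darboux polynomial of $X$, and put $b=b(F)$.
Then the cofactor has the form
\begin{equation}\label{E:K}
K=\sum_{m\in A^\circ}k_m\chi^m-\sum_{i=1}^rb_if_i,\qquad k_m\in\C .
\end{equation}
\end{lemma}

\begin{proof}
If $K\ne0$, then $\Newt K+\Newt F=\Newt X(F)\subset P+\Newt F$. Hence $K$
is supported in $P\cap M=A$. Let $K'$ be the part of $K$ supported in
$A_i$, and let $F'\neq0$ be the part of $F$ on which $n_i=-b_i$. The terms
of $X(F)=KF$ on which $n_i=-a_i-b_i$ give $-b_if_iF'=K'F'$.
\end{proof}

For $b\in\Z^r$ put $g_i(u)=\langle n_i,u\rangle+b_i$ and
$Q_b=\{u\in M_\R: g_i(u)\ge0\text{ for all }i\}$. Call $b$
\emph{principal} if all the $g_i$ vanish at some point of $M$. In that
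case $Q_b$ is this point. Hence $b(F)$ is principal exactly when $F$ is a
monomial. Let $\Co_b\subset V$ be the set of $X$ that have a Darboux
polynomial supported in $Q_b$ with a cofactor of the form \eqref{E:K}.

\begin{lemma}\label{L:closed}
Each $\Co_b$ is Zariski closed. A nonzero $X\in V$ has an invariant
algebraic curve if and only if some $f_i$ is zero or $X\in\Co_b$ for some
nonprincipal $b$.
\end{lemma}

\begin{proof}
For $F\ne0$ the polynomials $\chi^mF$, $m\in A^\circ$, are linearly
independent. So the condition that $X(F)+\sum b_if_iF$ lies in their span
is a closed condition on $(X,[F])\in V\times\Proj(\C^{Q_b\cap M})$. Its
projection $\Co_b$ is closed. The ``only if'' part follows from
Lemma~\ref{L:cofactor}. Conversely, let $X\in\Co_b$ with $b$ nonprincipal
and all $f_i\neq0$, and let $F$ be as in the definition of $\Co_b$.
Lemma~\ref{L:cofactor} gives $b(F)=b$, so $F$ is not a monomial.
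\end{proof}

\subsection{Hyperbolic singularities}
A zero $p\in\T$ of $X$ is \emph{hyperbolic} if the eigenvalues
$\lambda_1,\lambda_2$ of the linear part of $X$ at $p$ are linearly
independent over $\R$.

\begin{lemma}\label{L:local}
Let $p$ be a hyperbolic zero of $X$, and let $F$ be a squarefree Darboux
polynomial with cofactor $K$. Then
$K(p)\in\{0,\lambda_1,\lambda_2,\lambda_1+\lambda_2\}$, and in the last
case the curve $F=0$ is singular at $p$. Moreover, $X$ has no nonconstant
rational first integral.
\end{lemma}

\begin{proof}
There are no resonances. So
$X=\lambda_1z_1\partial/\partial z_1+\lambda_2z_2\partial/\partial z_2$ in
formal coordinates, and $X(\psi)=K-K(p)$ has a formal solution. Then
$e^{-\psi}F$ is an eigenvector of $X$ with eigenvalue $K(p)$. It is
therefore a constant multiple of the unique monomial $z_1^{e_1}z_2^{e_2}$
with $e_1\lambda_1+e_2\lambda_2=K(p)$. As $F$ is squarefree,
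$e_1,e_2\le1$. The same argument shows that any two Darboux polynomials
with equal cofactors are proportional. This applies to the coprime
numerator and denominator of a first integral.
\end{proof}

\section{Foliations with algebraic leaves}\label{S:with}

\begin{prop}\label{P:with}
If one of {\rm(a)}, {\rm(b)}, {\rm(c)} fails, then every nonzero $X\in V$
has an invariant algebraic curve.
\end{prop}

\begin{proof}
We may assume that no $D_i$ is invariant.

Suppose that (a) fails for the index $i$. There is $m\in\Delta\cap M$ with
$h_i(m)=0$ and $v_m\ne0$, and then $h_j(m)=0$ for some $j\ne i$. By
\eqref{E:V}, $n_j=-n_i$. So $h_j=-h_i$ and $\Delta\subset\{h_i=0\}$. Thus
$X$ is a multiple of $\partial_{n_i}$, whose orbits are algebraic.

Suppose that (a) holds and that $\ell$ violates (b). Since
$A\not\subset\ell$, the line $\ell$ is parallel to an edge. Let $\xi\in M$
be a primitive vector in its direction. Then
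\[
X(\chi^\xi)=\chi^\xi\sum_{m\in A\cap\ell}\langle v_m,\xi\rangle\chi^m .
\]
At least two edges $E_i$ are not parallel to $\ell$. Each of them
contributes a nonzero term to this sum, because $A_i\subset\ell$ and
$f_i\ne0$. So the sum is divisible by $\chi^\xi-c$ for some $c\in\C^*$, and
the curve $\chi^\xi=c$ is invariant.

Finally, suppose that (a) holds and (c) fails. For $\Delta_0$ we have
$S=\Proj^2$ and normal sheaf $\Ol(3)$. The foliation comes from a linear
vector field on $\C^3$, so it has an invariant line. For $\Delta_1$ we have
$A=\{(0,0),(1,0),(0,1)\}$. Up to a scalar and a translation of $\T$,
\[
X=\partial_{(2,1)}+x\,\partial_{(-1,1)}+y\,\partial_{(-1,-2)},
\]
where $x=\chi^{(1,0)}$ and $y=\chi^{(0,1)}$. Then $F=x+y/x+1/y-3$
satisfies $X(F)=-(1+x+y)F$.
\end{proof}

\section{Foliations without algebraic leaves}\label{S:without}

Throughout this section we assume (a), (b) and (c).

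\subsection{Linear parts at the singularities}
The fields that vanish at $1\in\T$ form the subspace
\[
W=\Big\{w=(w_m)\in V:\sum w_m=0\Big\},
\]
of codimension two. In logarithmic coordinates, the linear part of
$w\in W$ at $1$ is the endomorphism
\[
L(w):M^\vee_\C\to M^\vee_\C,\qquad
e\mapsto\sum_m\langle e,m\rangle w_m .
\]
Define $\tau:\T\times W\to V$ by
$\tau(p,w)=\sum\chi^m(p)^{-1}\chi^m\partial_{w_m}$. The field $\tau(p,w)$
vanishes at $p$ with linear part $L(w)$, and every field of $V$ vanishing
at $p$ is of this form.

Choose $m_i\in A_i$ and a nonzero relation $\sum c_in_i=0$ with all
$c_i\ge0$. For $w=\sum c_i\chi^{m_i}\partial_{n_i}$ and any interior point
$q$ of $\Delta$ we have
\begin{equation}\label{E:trace}
\tr L(w)=-\sum c_ia_i=-\sum c_ih_i(q)<0 .
\end{equation}
So $\delta=\det L/(\tr L)^2$ is a well defined rational function on $W$.
If $\delta(w)\in\C\setminus\R$, then $p$ is a hyperbolic zero of
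$\tau(p,w)$.

\begin{lemma}\label{L:hyp}
If $\delta$ is not constant, then $\tau$ is dominant, and almost every
$X\in V$ has only hyperbolic zeros in $\T$.
\end{lemma}

\begin{proof}
We have $\delta(w)\in\C\setminus\R$ outside a set $W_0\subset W$ of
measure zero. A hyperbolic zero persists under perturbation, so $\tau$ is
dominant. As $\dim(\T\times W)=\dim V$, the set $\tau(\T\times W_0)$ has
measure zero.
\end{proof}

\subsection{Polygons with an interior lattice point}

\begin{lemma}\label{L:eigen}
Suppose that $A^\circ\ne\emptyset$. There is no linear form $\lambda$ on
$W$ such that $\lambda(w)$ is an eigenvalue of $L(w)$ for all $w$. In
particular $\delta$ is not constant.
\end{lemma}

\begin{proof}
Otherwise the $L(w)-\lambda(w)I$ form a linear space of singular $2\times2$
matrices. Such matrices have a common kernel vector, or their images lie in
a common line. In both cases all the $L(w)$ have a common eigenvector $e$.

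Fix $m_0\in A^\circ$. For $m\in A$ and $v\in V_m$, the field
$w=(\chi^m-\chi^{m_0})\partial_v$ lies in $W$, and
$L(w)e=\langle e,m-m_0\rangle v$. So each $m\in A$ satisfies
$\langle e,m-m_0\rangle=0$ or $V_m=\C e$. Since $P$ has dimension two, the
second case occurs, and we may take $e=n_i$ for some $i$. The line through
$m_0$ parallel to $E_i$ then violates (b).

If $\delta$ were constant, a fixed multiple of $\tr L(w)$ would be an
eigenvalue for all $w$.
\end{proof}

\begin{prop}\label{P:interior}
If $A^\circ\ne\emptyset$, then $\Co_b\ne V$ for every nonprincipal $b$.
\end{prop}

\begin{proof}
Suppose that $\Co_b=V$ for some nonprincipal $b$.

\emph{Step 1: the cofactor is linear in $X$.}
Let $\mathbf X=\sum\chi^m\partial_{v_m}$ be the field with indeterminate
coefficients, a derivation of the ring $\C[V][M]$. The incidence variety
in the proof of Lemma~\ref{L:closed} surjects onto $V$. So $\mathbf X$ has
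a nonmonomial Darboux polynomial over an algebraic closure of $\C(V)$.
Take an irreducible factor, scale it to have one coefficient equal to $1$,
and let $R$ be its Newton polygon, which is not a point. The product of
its $s$ distinct Galois conjugates is squarefree and defined over $\C(V)$.
Rescale this product to a primitive element $F\in\C[V][M]$. By Gauss's
lemma, $\mathbf X(F)=KF$ with $K\in\C[V][M]$.

Write $F_X,K_X$ for the specializations at $X\in V$. Absolute
irreducibility is preserved by general specialization. So for $X$ in a
dense Zariski open set $U\subset V$, the polynomial $F_X$ is squarefree
and is a product $F_1\cdots F_s$ of irreducible Laurent polynomials with
Newton polygon $R$. We also require all $f_i\ne0$ on $U$.

Grade $\C[V][M]$ by $\Z\times M$, giving degree $(0,m)$ to $\chi^m$ and
degree $(1,-m)$ to the linear coordinates on $V_m$. Then $\mathbf X$ is
homogeneous of degree $(1,0)$. Order the group $\Z\times M$
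lexicographically, and compare the highest and the lowest terms in
$\mathbf X(F)=KF$. This shows that $K$ is homogeneous of degree $(1,0)$.
In other words,
\[
K_X=\sum_{m\in A}\kappa_m(v_m)\chi^m
\]
for some linear forms $\kappa_m$ on $V_m$.

\emph{Step 2: the cofactor is the divergence.}
Put $\kappa(w)=\sum\kappa_m(w_m)$. If $X=\tau(p,w)$, then
$K_X(p)=\kappa(w)$. By Lemmas~\ref{L:eigen} and~\ref{L:hyp}, for almost
every $(p,w)$ the field $\tau(p,w)$ lies in $U$ and has a hyperbolic zero
at $p$. Lemma~\ref{L:local} therefore gives the polynomial identity
\[
\kappa\,(\kappa-\tr L)\,(\kappa^2-\kappa\tr L+\det L)=0\quad\text{on }W .
\]
The last factor is nonzero by Lemma~\ref{L:eigen}. So $\kappa=t\tr L$ on
$W$, with $t\in\{0,1\}$. The linear form
$\sum(\kappa_m(v_m)-t\langle v_m,m\rangle)$ on $V$ vanishes on $W$, so it
equals $\langle\sum v_m,u\rangle$ for some $u\in M_\C$. Thus
\[
\kappa_m(v)=\langle v,tm+u\rangle\qquad(m\in A,\ v\in V_m).
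\]
For $X\in U$, Lemma~\ref{L:cofactor} now gives
$b_i(F_X)=ta_i-\langle n_i,u\rangle$. Hence $u$ is real and
$sR\subset t\Delta+u$. As $R$ is not a point, $t=1$.

We check that $u\in M$. Fix $m_0\in A^\circ$, and let $F'$ be the part of
$F$ of lowest total degree in the coordinates on the $V_m$ with
$m\ne m_0$. Then $\partial_vF'=\langle v,m_0+u\rangle F'$, where
$v=v_{m_0}$ is an indeterminate vector of $M^\vee_\C$. So every exponent
in $M$ that occurs in $F'$ equals $m_0+u$.

For $X\in U$ put $G=\chi^{-u}F_1\cdots F_s$. We have shown that
\[
X(G)=\Big(\sum\langle v_m,m\rangle\chi^m\Big)G,\qquad b_i(G)=a_i,\qquad
sR-u\subset\Delta .
\]

\emph{Step 3: the foliation is logarithmic.}
The cofactor of $G$ is the divergence of $X$ with respect to $\Omega$. So
$\omega/G$ is closed. It has no pole along the $D_i$, because
$b_i(G)=a_i$. Along $F_j=0$ it has at most a simple pole, with a constant
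residue $\rho_j$. The form $\theta=\omega/G-\sum\rho_j\,dF_j/F_j$ is
regular on $\T$ and logarithmic along all the $D_i$. It is therefore
invariant, and we view it as an element of $M_\C$. The residues along the
$D_i$ give
\[
\langle n_i,\theta\rangle+\Big(\sum_j\rho_j\Big)\min_Rn_i=0
\qquad(1\le i\le r).
\]
For a positive relation $\sum c_in_i=0$ we have $\sum c_i\min_Rn_i<0$,
since $R$ is not a point. It follows that $\sum\rho_j=0$, and then that
$\theta=0$. Thus every element of $U$ has the form
\begin{equation}\label{E:log}
\omega=\chi^{-u}F_1\cdots F_s\sum_{j=1}^s\rho_j\frac{dF_j}{F_j},
\qquad\sum\rho_j=0,\qquad\Newt F_j=R .
\end{equation}

\emph{Step 4: counting parameters.}
If $s=1$, then $\omega=0$. If $s=2$, then $F_1/F_2$ is a first integral.
If $R$ is a segment with direction $\xi\in M$, then $\chi^\xi$ is a first
integral. Some element of $U$ has a hyperbolic zero, so
Lemma~\ref{L:local} excludes these cases. Hence $s\ge3$ and
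$\nu=\vol R\ge1$.

By Pick's formula, $R$ has at most $\nu+2$ lattice points. A rescaling of
any $F_j$ in \eqref{E:log} can be absorbed in $(\rho_1,\dots,\rho_s)$.
Therefore
\[
\dim V\le s(\nu+1)+s-1 .
\]
Let $I$ and $B$ be the numbers of interior and boundary lattice points of
$sR-u\subset\Delta$, so that $2I+B=s^2\nu+2$. Each interior point
contributes $2$ to $\dim V$. Each boundary point that is not a vertex of
$sR-u$ contributes at least $1$. There are at most $\nu+2$ vertices, so
\[
\dim V\ge(s^2-1)\nu .
\]
We get $(s^2-s-1)\nu\le2s-1$. This forces $s=3$, $\nu=1$, and equality in
both estimates. So $sR-u$ is equivalent to $\Delta_0$, and its six
nonvertex boundary lattice points lie on the boundary of $\Delta$. Each
edge of $sR-u$ then lies on a supporting line of $\Delta$. Hence
$\Delta=sR-u$, contrary to (c).
\end{proof}

\subsection{Polygons without interior lattice points}
The next lemma is part of the known classification of maximal lattice-free
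polygons, see \cite{DW}.

\begin{lemma}\label{L:free}
If $A^\circ=\emptyset$, then each $A_i$ is a single point $m_i$, and any
three of these points form an affine basis of $M$. Either $r=3$, or $r=4$
and $m_1+m_3=m_2+m_4$.
\end{lemma}

\begin{proof}
Suppose that $A_i$ contains two consecutive lattice points $m',m''$. For
$m\in A\setminus A_i$, the triangle $mm'm''$ lies in the interior of
$\Delta$, except for $m$ and the side $m'm''$. Its only lattice points are
thus its vertices. So it is unimodular and $h_i(m)=1$. The line $h_i=1$
then violates (b).

Hence $A_i=\{m_i\}$. Any triangle with vertices among the $m_i$ lies in
the interior of $\Delta$ except for its vertices, so it is unimodular. No
two of the $m_i$ are congruent modulo $2M$, since their midpoint would lie
in $A^\circ$. Thus $r\le4$. A convex quadrilateral whose four vertex
triangles have the same area is a parallelogram.
\end{proof}

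Now $X=\sum c_i\chi^{m_i}\partial_{n_i}$, and the equation $X(F)=KF$ with
cofactor \eqref{E:K} reads
\begin{equation}\label{E:free}
\sum_ic_i\chi^{m_i}(\partial_{n_i}+b_i)F=0 .
\end{equation}
Note that $(\partial_{n_i}+b_i)\chi^u=g_i(u)\chi^u$. Put
$h_{ij}=h_i(m_j)$, which is positive for $i\ne j$, and set
\[
\alpha_1=h_{12}/h_{13},\qquad\alpha_2=h_{23}/h_{21},\qquad
\alpha_3=h_{31}/h_{32}.
\]

\begin{lemma}\label{L:three}
Suppose that $c_1c_2c_3\ne0$, that $c_4=0$ if $r=4$, and that no
$\alpha_i$ equals $1$. Let $F\neq0$ be a solution of \eqref{E:free}
supported in $Q_b$. Then one of the following holds:
\begin{enumerate}
\item $F$ is a constant multiple of $\chi^u$, where
$g_1(u)=g_2(u)=g_3(u)=0$;
\item all the $\alpha_i$ are integers, or all the $1/\alpha_i$ are
integers.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume that (1) fails. A monomial as in (1) solves \eqref{E:free}, so we
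may remove it from $F$. We claim that $\sigma=1/\alpha_1$ or
$\rho=\alpha_2$ is an integer. Suppose not.

Take coordinates with $m_1=(0,0)$, $m_2=(1,0)$, $m_3=(0,1)$. Then
$n_1=(h_{12},h_{13})$ and $n_2=(-h_{21},h_{23}-h_{21})$. After a
translation of $\T$ and a rescaling, $c_1=1/h_{12}$, $c_2=1/h_{21}$ and
$c_3=1$. Multiply $F$ by a monomial, and change $b$ accordingly, so that
\[
F=F_0(x)+yF_1(x)+y^2F_2(x)+\cdots,
\]
where $F_0$ is a polynomial of degree $\mu\geq0$ with $F_0(0)=1$, and the
other $F_j$ are Laurent polynomials. The coefficient of $y^0$ in
\eqref{E:free} is
\[
x(1-x)F_0'+(c_1b_1+c_2b_2x)F_0=0 .
\]
Its extreme terms give $b_1=0$ and $c_2b_2=\mu$. Hence $F_0=(1-x)^\mu$.
In particular $g_3(j,0)\ge0$ for $0\le j\le\mu$. The coefficient of $y^1$
is
\begin{equation}\label{E:row}
T(F_1)+\sum_{j=0}^\mu(-1)^j\binom\mu jg_3(j,0)\,x^j=0,
\end{equation}
where $T$ is the linear operator with
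\[
T(x^j)=(j+\sigma)x^j+(\rho+\mu-1-j)x^{j+1}.
\]
Neither coefficient of $T(x^j)$ vanishes for $j\in\Z$. So the extreme
terms of \eqref{E:row} show that $F_1$ involves only the $x^j$ with
$0\le j\le\mu-1$. For these $j$ both coefficients are positive. Hence there
are $\phi_0,\dots,\phi_\mu>0$ such that the linear form
$x^j\mapsto(-1)^j\phi_j$ kills $T(1),\dots,T(x^{\mu-1})$. Applying it to
\eqref{E:row} gives $\sum\binom\mu j\phi_j\,g_3(j,0)=0$. So $g_3(j,0)=0$
for $0\le j\le\mu$.

If $\mu\ge1$, this gives $h_{31}=h_{32}$, that is, $\alpha_3=1$. If
$\mu=0$, then $g_1,g_2,g_3$ vanish at the origin, and $F$ contains the
monomial that we removed. Both are impossible, which proves the claim.

By cyclic symmetry, $1/\alpha_i\in\Z$ or $\alpha_{i+1}\in\Z$ for each $i$
modulo $3$. If some $\alpha_i>1$, then $\alpha_{i+1}$ is an integer
greater than $1$, and so in turn are $\alpha_{i+2}$ and $\alpha_i$.
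Otherwise all $\alpha_i<1$, and all the $1/\alpha_i$ are integers.
\end{proof}

\begin{prop}\label{P:triangle}
If $A^\circ=\emptyset$ and $r=3$, then no $X$ with $c_1c_2c_3\ne0$ has an
invariant algebraic curve.
\end{prop}

\begin{proof}
These fields form one orbit under scalars and translations of $\T$, and
they leave no $D_i$ invariant. Suppose that they have an irreducible
Darboux polynomial. If $\alpha_i=1$, the line through the two points of
$A\setminus\{m_i\}$ violates (b). So Lemma~\ref{L:three} applies.
Exchanging two indices inverts the three ratios. We may thus assume that
$(\alpha_1,\alpha_2,\alpha_3)=(\alpha,\beta,\gamma)$ are integers $\ge2$.
As the $n_i$ are primitive, in the coordinates of the previous proof we
have
\[
n_1=(\alpha,1),\quad n_2=(-1,\beta-1),\quad n_3=(1-\gamma,-\gamma),\quad
(a_1,a_2,a_3)=(0,1,\gamma).
\]
The case $(\alpha,\beta,\gamma)=(2,2,2)$ is $\Delta_1$, which (c)
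excludes. Choose the field $X$ with
\[
c_1=\beta\gamma-\beta+1,\qquad c_2=\gamma\alpha-\gamma+1,\qquad
c_3=\alpha\beta-\alpha+1 .
\]
Since $c_i=\det(n_{i+1},n_{i+2})$, we have $\sum c_in_i=0$, so $X\in W$.
The matrix $L=L(X)$ has columns $c_2n_2$ and $c_3n_3$. Hence
$\det L=c_1c_2c_3$ and $-\tr L=\sum c_ih_i=\alpha\beta\gamma+1$. We compute
$\vol\Delta$ first in the coordinates $(h_1,h_2)$, and then by cutting
$\Delta$ into $P$ and three corner triangles:
\[
\frac{(\tr L)^2}{\det L}=\frac{(\alpha\beta\gamma+1)^2}{c_1c_2c_3}
=\vol\Delta=1+\frac\beta{c_1}+\frac\gamma{c_2}+\frac\alpha{c_3}.
\]

We claim that this number is less than $3$. It is less than
$1+\frac1{\alpha-1}+\frac1{\beta-1}+\frac1{\gamma-1}$, which suffices if
two of the integers are at least $3$. Otherwise, by cyclic symmetry,
$\alpha=\beta=2<\gamma$. Then
\[
3c_1c_2c_3-(4\gamma+1)^2=(2\gamma+5)(\gamma-2)>0 .
\]
So the eigenvalues of $L$ are nonreal conjugates with nonzero sum, and
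$1$ is a hyperbolic zero of $X$.

Let $F$ be an irreducible Darboux polynomial of $X$ and $b=b(F)$. Its
cofactor satisfies $K(1)=-\sum c_ib_i=-\sum c_ig_i(u)$ for every $u$. This
is a negative real number, because $Q_b$ has more than one point. By
Lemma~\ref{L:local}, $K(1)=\tr L$ and the curve $F=0$ is singular at $1$.
The equality $\sum c_ib_i=\sum c_ia_i$ means that $Q_b$ is a translate of
$\Delta$. Hence $\vol\Newt F\le2$.

A lattice polygon of volume at most $2$ has lattice width at most $1$. So
in suitable monomial coordinates, and up to a monomial factor,
$F=G(x)+yH(x)$. As $F$ is irreducible, either $G$ and $H$ are nonzero
without a common root in $\C^*$, or $F$ is a monomial times $x-c$. In both
cases $F=0$ is smooth in $\T$, a contradiction.
\end{proof}

\begin{prop}\label{P:square}
If $A^\circ=\emptyset$ and $r=4$, then $\Co_b\ne V$ for every nonprincipal
$b$, and $\delta$ is not constant.
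\end{prop}

\begin{proof}
Call an index $i$ modulo $4$ \emph{balanced} if $h_{i,i-1}=h_{i,i+1}$. If
$1$ and $3$ were both balanced, the line $m_2m_4$ would violate (b). The
same holds for $2$ and $4$. So we may assume that $1$ and $2$ are not
balanced.

Suppose that $\Co_b=V$, and apply Lemma~\ref{L:three} to a field with
$c_1c_2c_3\ne0=c_4$. We have $\alpha_2\ne1$. The relation
$m_1+m_3=m_2+m_4$ gives $h_{13}=h_{12}+h_{14}$ and
$h_{31}=h_{32}+h_{34}$, so $\alpha_1<1<\alpha_3$. This excludes case (2)
of the lemma. Hence $g_1,g_2,g_3$ vanish at a point of $M$. In the same
way, $g_4,g_1,g_2$ vanish at a point of $M$. The two points coincide,
because $n_1$ and $n_2$ are independent. So $b$ is principal.

For the second assertion, take $m_1,\dots,m_4=(0,0),(1,0),(1,1),(0,1)$ and
write $[ij]=\det(n_i,n_j)$. Then $[12],[23],[34],[41]$ are positive. On
$W=\{\sum c_in_i=0\}$ we have
\[
\det L=\det(c_2n_2+c_3n_3,\ c_3n_3+c_4n_4)=c_1c_2[12]+c_3c_4[34].
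\]
At the real points $(0,[34],[42],[23])$ and $([24],[41],0,[12])$ of $W$,
this takes the values $[42][23][34]$ and $[24][41][12]$. If $[24]\ne0$,
they have opposite signs. If $[24]=0$, then at the first point
$\det L=0$ and $\tr L\ne0$ by \eqref{E:trace}, while $\det L>0$ at a
positive relation. In neither case is $\det L$ a constant multiple of
$(\tr L)^2$.
\end{proof}

\subsection{Openness}
We first show that a cofactor is determined by its values at the zeros of
$X$ in $\T$, up to an obvious ambiguity.

\begin{lemma}\label{L:koszul}
The following holds for all $X$ in a dense Zariski open subset of $V$. The
zeros of $X$ in $\T$ are finite in number. If $K$ has the form \eqref{E:K}
with $b\in\C^r$ and vanishes at all of them, then
$K=\sum\langle v_m,u\rangle\chi^m$ for some $u\in M_\C$.
\end{lemma}

\begin{proof}
Let $Y$ be the toric surface of the polygon $P$, and $\mathcal L$ its ample
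line bundle. The sections of $\mathcal L$ are the Laurent polynomials
supported in $A$. So $X$ is a section of
$\mathcal L\otimes M^\vee_\C\simeq\mathcal L^{\oplus2}$. We describe its
zero scheme $Z$ for general $X$, one orbit at a time.

On $\T$ the space $V$ generates this bundle, so $Z\cap\T$ is finite and
reduced. No fixed point lies in $Z$, since $v_m\ne0$ at the vertices of
$P$.

Consider an edge of $P$ that lies in no $E_i$. Either it contains a point
of $A^\circ$, or it joins $A_i$ to $A_j$ with $i\ne j$. In the second case
$E_i$ and $E_j$ are adjacent, since otherwise $A$ would have points
strictly on both sides of it. In both cases the $V_m$ along the edge span
$M^\vee_\C$. So $V$ generates the rank two bundle on the corresponding
one-dimensional orbit, and $Z$ misses that orbit.

Consider an edge of $P$ that lies in $E_i$. Take monomial coordinates
$(y,z)$ in which its orbit is $z=0$, and a basis $(n_i,n')$ of $M^\vee$.
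After trivializing $\mathcal L$, the two components of $X$ are
\[
f_i(y)+O(z),\qquad z\,\varphi(y)+O(z^2),
\]
where $\varphi$ collects the $n'$-components of the $v_m$ with
$h_i(m)=1$. There is such a point $m\in A$, because $P$ has a unimodular
triangulation. If $V_m=\C n_i$, then $\Delta$ lies in the strip
$0\le h_i\le1$, and (a) fails for the edges transverse to the strip. So
$V_m\ne\C n_i$. The coefficients of $f_i$ and $\varphi$ vary
independently. Hence for general $X$ the roots of $f_i$ in $\C^*$ are
simple and are not roots of $\varphi$. So $Z$ is reduced on this orbit. By
\eqref{E:K}, $K$ restricts to $-b_if_i$ there, and so vanishes at these
points of $Z$.

Thus $Z$ is finite, reduced and contained in the smooth locus of $Y$, and
$K$ vanishes on $Z$. The Koszul sequence of the two components of $X$,
\[
0\to\mathcal L^{-1}\to\Ol_Y^{\oplus2}\to\mathcal I_Z\otimes\mathcal L\to0,
\]
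is exact. Since $\mathcal L$ is ample on a complete toric surface,
$H^1(Y,\mathcal L^{-1})=0$ \cite[Theorem 9.2.7]{CLS}. So $K$ is a linear
combination of the two components of $X$ with constant coefficients.
\end{proof}

\begin{prop}\label{P:open}
Suppose that $X_0\in V$ has no invariant algebraic curve, satisfies the
conclusion of Lemma~\ref{L:koszul}, and has only hyperbolic zeros in $\T$.
Then no $X$ near $X_0$ has an invariant algebraic curve.
\end{prop}

\begin{proof}
For $X$ near $X_0$ all the $f_i$ are nonzero, and the zeros of $X_0$ in
$\T$ deform to hyperbolic zeros $p_1(X),\dots,p_q(X)$. With $K$ given by
\eqref{E:K}, consider the linear map
\[
\Psi_X:\C^r\times\C^{A^\circ}\to\C^{2+q},\qquad
(b,k)\mapsto\big(b_1,b_2,K(p_1(X)),\dots,K(p_q(X))\big).
\]
If $\Psi_{X_0}(b,k)=0$, then $K=\sum\langle v_m,u\rangle\chi^m$ by
Lemma~\ref{L:koszul}, so $b_i=-\langle n_i,u\rangle$ for all $i$. From
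$b_1=b_2=0$ we get $u=0$, and hence $(b,k)=0$. By continuity there is a
constant $C$ with $\|(b,k)\|\le C\|\Psi_X(b,k)\|$ for all $X$ near $X_0$.

Let $F$ be an irreducible Darboux polynomial of such an $X$. After
multiplying $F$ by a monomial, $(b_1(F),b_2(F))$ lies in a fixed finite
set. By Lemma~\ref{L:local}, the values of the cofactor at the $p_j(X)$ are
bounded independently of $X$ and $F$. So $b(F)$ lies in a fixed finite set
of nonprincipal vectors. The corresponding sets $\Co_b$ are closed and do
not contain $X_0$. A smaller neighborhood of $X_0$ therefore misses all of
them.
\end{proof}

\subsection{Proof of Theorem \ref{T:toric}}
The second assertion is Proposition~\ref{P:with}. Assume (a), (b) and (c).
If $A^\circ=\emptyset$ and $r=3$, the result is
Proposition~\ref{P:triangle}. By Lemma~\ref{L:free}, all other cases are
covered by Lemma~\ref{L:eigen} and Propositions~\ref{P:interior}
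and~\ref{P:square}. In these cases $\delta$ is not constant, and
$\Co_b\ne V$ for every nonprincipal $b$. By Lemma~\ref{L:closed}, the
foliations with an invariant algebraic curve form a countable union of
proper closed algebraic subsets. By Lemmas~\ref{L:hyp}
and~\ref{L:koszul}, almost every $X_0\in V$ then satisfies the hypotheses
of Proposition~\ref{P:open}. So the interior of the set of foliations
without invariant algebraic curves has full measure. \qed

\section{Holomorphic foliations on weighted projective planes}
\label{S:weighted}

The plane $\Proj(l_0,l_1,l_2)$ is the toric surface with
$M=\{m\in\Z^3:\sum l_im_i=0\}$ whose rays $n_0,n_1,n_2$ are the three
coordinate functions. They are primitive because the weights are pairwise
coprime. If $\sum l_ia_i=d$, the map $m\mapsto\prod x_i^{h_i(m)}$
identifies $\Delta\cap M$ with the monomials of degree $d$. Lattice
vertices correspond to pure powers.

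We use Sylvester's classical symmetry. If $p,q$ are coprime positive
integers and $n\in\Z$, then exactly one of $n$ and $pq-p-q-n$ lies in
$\N p+\N q$. In particular, every $n>pq-p-q$ does.

\subsection{Proof of Theorem \ref{T:weighted}}
Condition (a) is condition (i). Assume that it holds. The $n_i$ generate
$M^\vee$, while the edge normals of $\Delta_1$ generate a sublattice of
index $3$. The triangle $\Delta_0$ occurs exactly for $(1,1,1;3)$. So (c)
is (iii). It remains to show that (b) is (ii).

A line violating (b) is parallel to some edge $E_i$, and $h_i$ is then
constant on $A\setminus A_i$. The constant is $1$, because $A=P\cap M$
contains an affine basis of $M$. So (b) fails exactly when $h_i\le1$ on
$A$ for some $i$. Write $\{i,j,k\}=\{0,1,2\}$ with $l_j\le l_k$, and put
$\Gamma=\N l_j+\N l_k$. We claim that $h_i\le1$ on $A$ if and only if
\begin{equation}\label{E:riccati}
d=l_i+t\,l_jl_k\ \text{ for an integer }t\ge1,\qquad\text{and}\qquad
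d-2l_i\notin\Gamma\setminus\{0\}.
\end{equation}

If $h_i\le1$ on $A$, then (i) shows that $d-l_i$ is a positive multiple of
both $l_j$ and $l_k$. The second condition says that $h_i\ne2$ on $A$. So
\eqref{E:riccati} holds.

Conversely, \eqref{E:riccati} gives $tl_jl_k-l_i-l_j-l_k\notin\Gamma$. By
the symmetry, $l_i-(t-1)l_jl_k\in\Gamma$, so $l_i\in\Gamma$. It follows
that $d-ql_i\notin\Gamma\setminus\{0\}$ for all $q\ge2$. This means that
$h_i\le1$ on $A$, and proves the claim.

Finally, \eqref{E:riccati} forces $l_i\ge l_k$. Indeed, if $l_j=1$, then
$\Gamma=\N$, so $tl_k-l_i\le0$. If $l_j\ge2$, then $l_i\in\Gamma$ is not a
multiple of $l_j$, so again $l_i\ge l_k$. Hence $i=2$, unless all weights
are $1$, in which case the choice of $i$ is irrelevant. Since (i) implies
$d>l_2$, condition \eqref{E:riccati} for $i=2$ is the negation of (ii). The
theorem now follows from Theorem~\ref{T:toric}. \qed

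\subsection{Proof of Theorem \ref{T:bound}}
Let $d>d_0$. For $i<j$ we have $d-l_i-l_j>l_il_j-l_i-l_j$, which gives
(i). Condition (iii) holds as $d>3$. Also $d-2l_2>0$, which gives (ii)
when $l_0=1$. When $l_0\ge2$ we have $l_1-2\ge l_0-1$, so
\[
d-2l_2>(l_1-2)l_2\ge(l_0-1)l_1>l_0l_1-l_0-l_1,
\]
and (ii) holds again. Theorem~\ref{T:weighted} gives the first assertion.

Now let $d=d_0$. Since $d_0>l_0l_1$, we can write $d_0=pl_0+ql_1$ with
$p,q\ge1$. The form $x_0^{p-1}x_1^{q-1}(l_1x_1dx_0-l_0x_0dx_1)$ defines a
foliation of normal degree $d_0$. If $l_1\ge2$, then $d_0=l_1l_2$, and (i)
fails for the pair $l_1,l_2$. If $l_1=1<l_2$, then $d_0=2l_2$, and (ii)
fails. If $l_2=1$, then $d_0=3$, and (iii) fails. In each case
Theorem~\ref{T:weighted} provides an invariant algebraic curve. \qed

\end{document}
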